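\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eD}{\mathrm e}
\newcommand{\iD}{\mathrm i}
\newcommand{\dD}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{\textup{\textbf{(D#1)}}}

\title[Stability of two-dimensional periodic waves in discrete time]{A discrete-time proof of the nonlinear stability\\ of two-dimensional periodic waves\\ of reaction-diffusion-advection systems}
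\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melinand and Rodrigues have shown that diffusive spectral stability of a two-dimensional periodic wave implies its nonlinear stability under critically nonlocalized perturbations, including unbounded phase shifts. We give a short proof of their theorem, with the same hypotheses and the same conclusions. The phase is updated at integer times by an explicit local average. Between two updates, the solution is compared near each point with a rigid translate of the wave. The equation is therefore never rewritten in modulated coordinates, and the nonlinear argument reduces to an induction. The proof uses neither energy estimates nor spectral perturbation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give an elementary proof of the stability theorem of Melinand and Rodrigues \cite[Theorem~1.1]{MR}, on which their theory of two-dimensional periodic waves is built. That theorem carries over to genuinely two-dimensional patterns a line of results on one-dimensional waves that begins with \cite{Schneider} and includes \cite{JZ,SSSU,JNRZ-RD,JNRZ}. It concerns systems
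\begin{equation}\label{e:original}
\cW_t=\Delta\cW+\nabla^{\sf T}G(\cW)+f(\cW)\,,\qquad \cW(t,x)\in\R^n\,,\quad x\in\R^2\,,
\end{equation}
with a smooth flux $G:\R^n\to\mathcal M_{2,n}(\R)$ and a smooth source $f:\R^n\to\R^n$. A two-dimensional periodic wave is a solution of the form $U(K^{\sf T}(x-tc))$, where $c\in\R^2$, the matrix $K\in\mathcal M_2(\R)$ is invertible, and the profile $U$ is smooth and $\Z^2$-periodic.

\subsection{Stability}

We fix one such wave and set $\cW(t,x)=W(t,K^{\sf T}(x-tc))$. System~\eqref{e:original} becomes
\begin{equation}\label{e:rd}
W_t=AW+\sum_{j=0}^2\partial_j\big(g_j(W)\big)\,,\qquad A:=(K\nabla)^{\sf T}(K\nabla)\,,
\end{equation}
with the convention that $\partial_0$ is the identity. Here $g_0=f$ and $g_j(W)=\sum_iK_{ij}(G_i(W)+c_iW)$ for $j=1,2$, where $G_1^{\sf T}$, $G_2^{\sf T}$ are the rows of $G$. The profile $U$ is a steady solution of \eqref{e:rd}. The linearized operator and its Bloch symbols are
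\[
Lh:=Ah+\sum_{j=0}^2\partial_j\big(\dD g_j(U)\,h\big)\,,\qquad
L_\xi:=\eD^{-\iD\xi\cdot x}\,L\,\eD^{\iD\xi\cdot x}\,,\quad \xi\in\cB:=[-\pi,\pi]^2\,.
\]
Each $L_\xi$ acts on $L^2_{\rm per}:=L^2(\R^2/\Z^2;\mathbf C^n)$ with domain $H^2_{\rm per}$. Diffusive spectral stability, as defined in \cite{MR}, consists of two conditions.
\begin{enumerate}
\item[\cond1] For some positive $C$ and $\theta$, one has $\|\eD^{tL_\xi}\|_{L^2_{\rm per}\to L^2_{\rm per}}\leq C\eD^{-\theta t|\xi|^2}$ for all $\xi\in\cB$, $t\geq0$.
\item[\cond2] The only eigenvalue of $L_0$ on $\iD\R$ is $0$, and $(\partial_1U,\partial_2U)$ is a basis of the corresponding generalized eigenspace.
\end{enumerate}

Initial data are measured up to a phase shift $\phi_0:\R^2\to\R^2$, through
\[
E_{0,\ell}:=\|W_0(\cdot-\phi_0)-U\|_{H^2\cap W^{\ell,4}}+\|\Delta\phi_0\|_{L^1\cap W^{\ell-1,4}}\,,\quad \ell\geq2\,,\qquad\qquad E_0:=E_{0,2}\,.
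\]
As in \cite{MR}, the phase $\phi_0$ is called \emph{sublinear} when it agrees with $\Delta^{-1}\Delta\phi_0$ up to a constant, that is, when $\nabla\phi_0$ is the convolution of $\Delta\phi_0$ with $x/(2\pi|x|^2)$. Such a phase may grow logarithmically. By a solution of \eqref{e:rd} we mean a continuous mild solution that is bounded on bounded time intervals. Solutions are smooth for $t>0$.

\begin{theorem}[Stability, {\cite[Theorem~1.1]{MR}}]\label{th:main}
Under \cond1-\cond2 there is an $\eps_0>0$ with the following property. Let $W_0$ and a sublinear $\phi_0$ satisfy $E_0\leq\eps_0$. Then \eqref{e:rd} has exactly one global solution $W$ starting from $W_0$, and there is a phase $\phi$ with $\phi(0,\cdot)=\phi_0$ such that
\[
Y(t):=\big(W(t,\cdot-\phi(t,\cdot))-U,\ \nabla\phi(t,\cdot),\ \partial_t\phi(t,\cdot)\big)
\]
obeys, for all $t\geq0$,
\begin{align}
\|Y(t)\|_{W^{\ell,4}}&\leq \frac{C_\ell\,E_{0,\ell}}{(1+t)^{\frac14}}\,,&&\text{for $\ell=2$ and every integer $\ell>2$ with $E_{0,\ell}<\infty$,}\label{e:main-W}\\
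\|Y(t)\|_{L^p}&\leq \frac{C_{p_0,q_0}\,E_0}{(1+t)^{\frac12-\frac1p}}\,,&&2<p_0\leq p\leq q_0<\infty\,,\label{e:main-p}\\
\|Y(t)\|_{L^\infty}&\leq C\,E_0\,\frac{\ln(2+t)}{(1+t)^{\frac12}}\,.\label{e:main-infty}
\end{align}
The constants do not depend on $(W_0,\phi_0)$, and $\eps_0$ does not depend on $\ell$, $p_0$ or $q_0$.
\end{theorem}

\subsection{Scheme of the proof}

The proof in \cite{MR} continues the critical eigenspaces of $L_\xi$ and $L_\xi^*$ near $\xi=0$ and uses them to split $\eD^{tL}$ into three parts. It then writes the equation solved by $V=W(\cdot-\phi)-U$, which is quasilinear. The resulting loss of derivatives is compensated by $L^4$ energy estimates, inside a fixed-point scheme for $(V,\phi)$ that involves non-autonomous evolution systems. The extension by Rodrigues and Wheeler \cite{RW} to systems with conservation laws also starts from a spectral reduction, and must in addition propagate faster decay rates for higher derivatives.

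We replace these steps with three observations about the time-one map $T=\eD^L$.
\begin{enumerate}
\item \emph{The phase may be defined explicitly.} At an integer time $k$, put $V_k=W(k,\cdot-\phi_k)-U$ and $u_k=V_k+\phi_k\cdot\nabla U$. We take $\phi_{k+1}=\Lambda Tu_k$, where $\Lambda$ is a local average that recovers a constant $a$ from $a\cdot\nabla U$. There is no equation to solve for the phase.
\item \emph{Rigid translations suffice.} The value $V_{k+1}(x)$ involves a single translate $W(\cdot,\cdot-a)$, with $a=\phi_{k+1}(x)$. This translate solves the semilinear equation \eqref{e:rd}, and near $x$ it is close to $U$. Gr\"onwall's lemma, in a norm that discounts points far from $x$, shows that $u_{k+1}-Tu_k$ is quadratically small.
\item \emph{Linear decay follows from a telescoping sum.} Let $P$ be a short-range operator that vanishes on $\partial_1U$ and $\partial_2U$. Comparing $\eD^{kL_\xi}$ with $\eD^{kL_0}$ shows that the symbol of $PT^k$ gains a factor $|\xi|$ over \cond1, up to an exponentially decaying term.
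\end{enumerate}

Several ingredients come from earlier work. The modulated unknown $V$ and the cancellation carried by $V+\phi\cdot\nabla U$ belong to the one-dimensional theory \cite{DSSS,JZ,JNRZ-RD}. The count of decay rates is that of \cite{MR}: unknowns in $L^4$, quadratic terms in $L^2$, and the Hausdorff--Young inequality between them. The closest precedent for the first two observations is the normal form of Scheel and Wu \cite{SW}. In dimension one, they compare the solution with a translate of the wave on each period cell and read the phase with a fixed functional; matching neighboring cells then yields a quasilinear lattice system in continuous time. Phases are reset at discrete times in \cite{vW}, for finite-dimensional symmetry groups. The principle that regularity is best recovered from a semilinear equation appears in \cite{Zumbrun,dR}. What we add is the pointwise comparison of Proposition~\ref{p:step}, which requires no matching, and its combination with Proposition~\ref{p:linear}.

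\subsection{Perspectives, outline and notation}

\

\smallskip
\noindent\emph{Perspectives.} We prove Theorem~\ref{th:main} only. The other results of \cite{MR}, on more localized data and on the Whitham description of the dynamics, are not revisited, and our phase differs from the one used there. The systems of \cite{RW} are not covered either, since their Jordan blocks are incompatible with \cond1. It would be interesting to know whether discrete time also shortens those analyses.

\smallskip
\noindent\emph{Outline.} Section~\ref{s:stability} contains the proof. Two appendices collect classical facts, with short proofs: Appendix~\ref{s:background} on parabolic equations and Bloch waves, Appendix~\ref{s:phases} on phases and compositions. No result of \cite{MR} is used.

\smallskip
\noindent\emph{Notation.} Periodic means $\Z^2$-periodic, $Q:=[0,1]^2$, and $a\cdot\nabla U:=a_1\partial_1U+a_2\partial_2U$. Vectors and tensors carry their Euclidean norm $|\cdot|$, and $p'$ is the exponent conjugate to $p$. The constant in $\lesssim$ may depend on the system, on the wave and on fixed parameters such as $p$, $\ell$, $s$, $R$. It never depends on the data, on time, or on the point $x$. For $u$ continuous on $\R^2$, $x\in\R^2$, $s\geq0$ and $1\leq p\leq\infty$, we set
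\[
\|u\|_{x,s}:=\sup_{y\in\R^2}\frac{|u(y)|}{(1+|y-x|)^s}\,,\qquad
u^*(x):=\|u\|_{x,3}\,,\qquad
[u]_p:=\Big\|\Big(\sup_{\nu+Q}|u|\Big)_{\nu\in\Z^2}\Big\|_{\ell^p}\,.
\]
Thus $u^*$ is a maximal function of Peetre type and $[\,\cdot\,]_p$ is a Wiener amalgam norm. We let $X_s$ be the Banach space of continuous functions with $\|u\|_{0,s}<\infty$, and $X:=\bigcup_sX_s$.

\section{Stability}\label{s:stability}

Throughout, \cond1-\cond2 are assumed. We multiply each $g_j$ by a smooth compactly supported function equal to $1$ on the ball of radius $\|U\|_{L^\infty}+1$. This changes neither $U$ nor $L$, and makes solutions global (Lemma~\ref{l:cauchy}). We shall check in the end that our solution stays in that ball.

\subsection{Linear estimates}

We first record some properties of the norms. The triangle inequality gives
\begin{equation}\label{e:peetre}
\|u\|_{y,s}\leq(1+|x-y|)^s\,\|u\|_{x,s}\,,\qquad\text{hence}\qquad (u^*)^*=u^*\,.
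\end{equation}
Clearly $\|u\|_{L^p}\leq[u]_p$, the norm $[u]_p$ is nonincreasing in $p$, and $[\,|u|^2]_2=[u]_4^2$. Moreover
\begin{equation}\label{e:amalgam}
[u^*]_p\lesssim[u]_p\,,\qquad\quad [u]_2\lesssim\|u\|_{H^2}\,,\qquad\quad [u]_p\lesssim\|u\|_{W^{1,p}}\quad\text{if }2<p\leq\infty\,.
\end{equation}
The first bound is Young's inequality on $\Z^2$ with the summable kernel $(1+|\nu|)^{-3}$. The other two are Sobolev embeddings on each cell $\nu+Q$.

\begin{definition}
A linear operator $P:X\to X$ is \emph{short-range} if it commutes with translations by $\Z^2$ and if, for every $s\geq0$, one has $|Pu(x)|\lesssim\|u\|_{x,s}$ for all $u\in X_s$ and $x\in\R^2$.
\end{definition}

Here $u$ and $Pu$ may take values in different finite-dimensional spaces. By \eqref{e:peetre} the defining bound is equivalent to $\|Pu\|_{x,s}\lesssim\|u\|_{x,s}$, so that short-range operators may be composed. Multiplication by a continuous periodic function and convolution with a test function are short-range. By Lemma~\ref{l:parabolic}, so are the time-one map $T:=\eD^L$ of $h_t=Lh$ and all the $\nabla^\ell T$. Since $L\partial_1U=L\partial_2U=0$,
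\begin{equation}\label{e:T-kernel}
T(a\cdot\nabla U)=a\cdot\nabla U\qquad\text{for every constant }a\,.
\end{equation}

\begin{proposition}\label{p:linear}
Let $P$ be short-range, with $P\partial_1U=P\partial_2U=0$. The following holds for all $k\in\N$.
\begin{enumerate}
\item If $2\leq p\leq\infty$ and $v$ is continuous, then $\|PT^kv\|_{L^p}\lesssim(1+k)^{-1+\frac1p}\,[v]_2$.
\item If $2<p\leq\infty$ and $\phi$ is sublinear, then $\|PT^k(\phi\cdot\nabla U)\|_{L^p}\lesssim(1+k)^{-\frac12+\frac1p}\,\|\Delta\phi\|_{L^1\cap L^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symbols $P_\xi:=\eD^{-\iD\xi\cdot x}P\,\eD^{\iD\xi\cdot x}$ act on continuous periodic functions. We equip these with the supremum norm and write $\|\cdot\|$ for operator norms. For such a function $q$,
\[
(P_\xi q-P_0q)(x)=P\big[(\eD^{\iD\xi\cdot(\,\cdot\,-x)}-1)\,q\big](x)\,,\qquad
\big\|(\eD^{\iD\xi\cdot(\,\cdot\,-x)}-1)\,q\big\|_{x,1}\leq|\xi|\,\|q\|_{L^\infty}\,.
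\]
Hence $\|P_\xi-P_0\|\lesssim|\xi|$, and likewise $\|T_\xi-T_0\|\lesssim|\xi|$. By uniqueness for $h_t=Lh$, we have $T_\xi=\eD^{L_\xi}$. As $P_0$ vanishes on $\ker L_0$, Lemma~\ref{l:spectral} provides $\eta>0$ such that, for $i\in\N$ and $\xi\in\cB$,
\[
\|T_\xi^i\|\lesssim\eD^{-\theta i|\xi|^2}\,,\qquad\qquad\|P_0T_0^i\|\lesssim\eD^{-\eta i}\,.
\]
We decrease $\theta$ so that $\theta|\xi|^2\leq\eta/2$ on $\cB$. The identity
\[
P_\xi T_\xi^k-P_0T_0^k=(P_\xi-P_0)\,T_\xi^k+\sum_{i=0}^{k-1}P_0T_0^{k-1-i}\,(T_\xi-T_0)\,T_\xi^i
\]
then yields, after summing a geometric series,
\begin{equation}\label{e:symbol}
\|P_\xi T_\xi^k-P_0T_0^k\|\lesssim|\xi|\,\eD^{-\theta k|\xi|^2}\,.
\end{equation}

We now prove (1). The case $k=0$ follows from $|Pv|\lesssim v^*$ and \eqref{e:amalgam}, so let $k\geq1$. If $[v]_2<\infty$, then $v$ is the uniform limit of its cut-offs, and by Fatou's lemma we may assume that $v$ has compact support. The Bloch integral \eqref{e:bloch} converges in $X_1$, on which $PT^k$ is bounded. Therefore
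\[
PT^kv=\int_\cB\eD^{\iD\xi\cdot x}\,P_\xi T_\xi^{k-1}\big(T_\xi\check v(\xi)\big)\,\dD\xi\,,
\]
and $\|T_\xi\check v(\xi)\|_{L^\infty}\lesssim\|\check v(\xi)\|_{L^2_{\rm per}}$ by Lemma~\ref{l:spectral}. Set $\frac1r=\frac12-\frac1p$. From \eqref{e:HY}, \eqref{e:symbol}, H\"older's inequality and \eqref{e:bloch} we obtain
\[
\|PT^kv\|_{L^p}\lesssim\big\|\,|\xi|\,\eD^{-\theta k|\xi|^2}+\eD^{-\eta k}\big\|_{L^r(\cB)}\,\|v\|_{L^2}\lesssim k^{-\frac12-\frac1r}\,[v]_2\,,
\]
which is the claim.

For (2), decompose $\phi$ as in Lemma~\ref{l:phase}(1). The constant contributes nothing, by \eqref{e:T-kernel}. The part $\phi^\sharp$ is covered by (1) and \eqref{e:amalgam}. The integral defining $\phi^\flat$ converges in $X_1$, and $PT^k$ annihilates $b(\xi)\cdot\nabla U$ for each $\xi$. Thus
\[
PT^k(\phi^\flat\cdot\nabla U)=\int_\cB\eD^{\iD\xi\cdot x}\,\big(P_\xi T_\xi^k-P_0T_0^k\big)\big(b(\xi)\cdot\nabla U\big)\,\dD\xi\,.
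\]
By \eqref{e:HY} and \eqref{e:symbol}, its $L^p$ norm is at most a multiple of
\[
\big\|\,|\xi|^{-1}\eD^{-\theta k|\xi|^2}\big\|_{L^{p'}(\cB)}\,\|\Delta\phi\|_{L^1}\lesssim(1+k)^{-\frac12+\frac1p}\,\|\Delta\phi\|_{L^1}\,,
\]
where we have used $p'<2$.
\end{proof}

\subsection{Updating phases}

Since $\partial_1U$ and $\partial_2U$ are linearly independent, we may pick real linear combinations $q_1$, $q_2$ of them such that $\int_Qq_i\cdot\partial_jU=\delta_{ij}$ for $i,j\in\{1,2\}$. Let $\kappa\in C_c^\infty(\R^2)$ be a mollification of the indicator function of $Q$. Its $\Z^2$-translates sum to $1$, so that convolution with $\kappa$ sends a periodic function to its mean. We set
\[
\Lambda u:=\big(\kappa*(q_1\cdot u),\ \kappa*(q_2\cdot u)\big)\,.
\]
All the operators $\nabla^\ell\Lambda$ are short-range and, by \eqref{e:T-kernel},
\begin{equation}\label{e:Lambda}
\Lambda T(a\cdot\nabla U)=a\qquad\text{for every constant }a\,.
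\end{equation}

Let $(W_0,\phi_0)$ be as in Theorem~\ref{th:main}. By Lemma~\ref{l:phase}(2) and Sobolev embeddings, $\phi_0$ and $W_0(\cdot-\phi_0)$ are $C^1$ with bounded gradients, and $|\nabla\phi_0|\leq\frac12$ when $\eps_0$ is small. Thus $W_0\in W^{1,\infty}$, and Lemma~\ref{l:cauchy} provides a global solution $W$. We define recursively, for $k\in\N$,
\begin{equation}\label{e:scheme}
V_k:=W(k,\cdot-\phi_k)-U\,,\qquad u_k:=V_k+\phi_k\cdot\nabla U\,,\qquad\phi_{k+1}:=\Lambda Tu_k\,.
\end{equation}
These functions are $C^1$, and they belong to $X_1$ together with their gradients. The error in one step and the local sizes of the perturbation are
\[
N_k:=u_{k+1}-Tu_k\,,\qquad m_k:=\big(|V_k|+|\nabla\phi_k|\big)^*\,,\qquad\mu_k:=\big(|V_k|+|\nabla V_k|+|\nabla\phi_k|\big)^*\,.
\]
The following proposition is the core of the proof. All its bounds are pointwise in $x$.

\begin{proposition}\label{p:step}
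Let $k\in\N$ be such that $\mu_k\leq\frac12$ on $\R^2$.
\begin{enumerate}
\item One has $|\phi_{k+1}-\phi_k|\lesssim m_k$, and $|\nabla^\ell\phi_{k+1}|\lesssim m_k$ for every $\ell\geq1$.
\item Let $R>0$, $\ell\in\N$, and let $x,a\in\R^2$ satisfy $|a-\phi_k(x)|\leq R\,m_k(x)$. Then
\[
|\nabla^\ell W(k+t,x-a)-\nabla^\ell U(x)|\lesssim m_k(x)
\]
for $1\leq t\leq2$. When $\ell=0$ this holds for $0\leq t\leq2$.
\item One has $\mu_{k+1}\lesssim m_k$ and $|N_k|\lesssim\mu_k^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $|\nabla\phi_k|\leq\frac12$, the map $\Id-\phi_k$ is a diffeomorphism of $\R^2$, and $W(k)=(U+V_k)\circ(\Id-\phi_k)^{-1}$ is bounded in $W^{1,\infty}$ in terms of $U$ only. By Lemma~\ref{l:cauchy}, for every $\ell$,
\begin{equation}\label{e:W-bounded}
\sup_{0\leq t\leq2}\|W(k+t)\|_{W^{1,\infty}}+\sup_{\frac12\leq t\leq2}\|W(k+t)\|_{W^{\ell,\infty}}\lesssim1\,.
\end{equation}
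Fix $x$ and write $\rho(y)=1+|y-x|$, $m=m_k(x)$, $\mu=\mu_k(x)$. By definition, and by integration along segments for the last bound,
\begin{equation}\label{e:local}
|V_k|+|\nabla\phi_k|\leq m\,\rho^3\,,\qquad|\nabla V_k|\leq\mu\,\rho^3\,,\qquad|\phi_k-\phi_k(x)|\leq m\,\rho^4\,.
\end{equation}

\emph{Proof of (1).} Applying \eqref{e:Lambda} to the constant $\phi_k(x)$ gives
\[
\phi_{k+1}-\phi_k(x)=\Lambda T\big[V_k+(\phi_k-\phi_k(x))\cdot\nabla U\big]\,.
\]
By \eqref{e:local}, the $\|\cdot\|_{x,4}$ norm of the bracket is $\lesssim m$. It remains to evaluate at $x$, recalling that each $\nabla^\ell\Lambda T$ is short-range.

\emph{Proof of (2).} Consider
\[
h(t,y):=W(k+t,y-a)-U(y)\,.
\]
Given $y$, let $z$ be the solution of $z-\phi_k(z)=y-a$. Then
\begin{equation}\label{e:h0}
h(0,y)=V_k(z)+U(z)-U(y)\,,\qquad\qquad z-y=\phi_k(z)-a\,.
\end{equation}
As $\phi_k$ is $\frac12$-Lipschitz, $|z-y|\leq2|\phi_k(y)-a|$. The same Lipschitz bound and \eqref{e:local} now give, respectively,
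\begin{equation}\label{e:z}
|z-y|\lesssim\rho(y)\,,\qquad\qquad|z-y|\lesssim m\,\rho(y)^4\,.
\end{equation}
In particular $\rho\lesssim\rho(y)$ on the segment $[y,z]$, and \eqref{e:local}--\eqref{e:z} show that $\|h(0)\|_{x,4}\lesssim m$.

Because $a$ is a constant, $h$ is the difference of two solutions of \eqref{e:rd}. It therefore solves \eqref{e:linear} with $F=0$ and $M_j=\int_0^1\dD g_j(U+\sigma h)\,\dD\sigma$. These coefficients are controlled by \eqref{e:W-bounded}, so Lemma~\ref{l:parabolic} yields
\begin{equation}\label{e:h}
\sup_{0\leq t\leq2}\|h(t)\|_{x,4}+\sup_{1\leq t\leq2}\|\nabla^\ell h(t)\|_{x,4}\lesssim m\,.
\end{equation}
Evaluating at $y=x$ proves (2).

\emph{Proof of (3).} We keep the same notation and choose $a=\phi_{k+1}(x)$, as (1) allows. Then
\[
V_{k+1}(x)=h(1,x)\,,\qquad\partial_jV_{k+1}(x)=\partial_jh(1,x)-\partial_j\phi_{k+1}(x)\cdot\nabla W(k+1,x-a)\,,\quad j=1,2\,.
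\]
By (1), \eqref{e:W-bounded} and \eqref{e:h}, it follows that $|V_{k+1}|+|\nabla V_{k+1}|+|\nabla\phi_{k+1}|\lesssim m_k$ at every point. Since $m_k^*=m_k$, this gives $\mu_{k+1}\lesssim m_k$.

Next we compare $h$ with a solution of the linearized equation, by setting
\[
r(t):=h(t)-\eD^{tL}(u_k-a\cdot\nabla U)\,.
\]
In view of \eqref{e:T-kernel} and of the choice of $a$,
\[
r(1,x)=V_{k+1}(x)+\phi_{k+1}(x)\cdot\nabla U(x)-Tu_k(x)=N_k(x)\,.
\]
At $t=0$, \eqref{e:h0} gives
\[
r(0,y)=\big[V_k(z)-V_k(y)\big]+\big[U(z)-U(y)-(z-y)\cdot\nabla U(y)\big]+\big(\phi_k(z)-\phi_k(y)\big)\cdot\nabla U(y)\,.
\]
By Taylor's formula, \eqref{e:local} and \eqref{e:z}, each of the three terms is $\lesssim\mu^2\rho(y)^8$. Moreover $r$ solves \eqref{e:linear} with $M_j=\dD g_j(U)$ and
\[
F_j=g_j(U+h)-g_j(U)-\dD g_j(U)\,h\,,\qquad\qquad\|F_j(t)\|_{x,8}\lesssim\|h(t)\|_{x,4}^2\lesssim m^2\,.
\]
Lemma~\ref{l:parabolic} then gives $|N_k(x)|\leq\|r(1)\|_{x,8}\lesssim\mu^2$.
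\end{proof}

\subsection{Nonlinear stability: proof of Theorem~\ref{th:main}}

\

\smallskip
\noindent\emph{Integer times.} By \eqref{e:amalgam} and Lemma~\ref{l:phase}(2), for $2<p\leq4$ we have
\begin{equation}\label{e:initial}
[V_0]_2\lesssim E_0\,,\qquad\qquad[m_0]_p\leq[\mu_0]_p\lesssim\|V_0\|_{W^{2,p}}+\|\nabla\phi_0\|_{W^{1,p}}\lesssim E_0\,.
\end{equation}
By monotonicity, $[\mu_0]_p\lesssim E_0$ also holds for $p>4$. Introduce
\[
\cD u:=\big(Tu-(\Lambda Tu)\cdot\nabla U,\ \nabla\Lambda Tu\big)\,.
\]
Definitions \eqref{e:scheme} give $(V_k,\nabla\phi_k)=\cD u_{k-1}+(N_{k-1},0)$ for $k\geq1$. Iterating $u_{i+1}=Tu_i+N_i$, we find
\[
(V_k,\nabla\phi_k)=\cD T^{k-1}\big(V_0+\phi_0\cdot\nabla U\big)+\sum_{i=0}^{k-2}\cD T^{k-2-i}N_i+(N_{k-1},0)\,.
\]
Both $\cD$ and $\nabla\cD$ are short-range, and they vanish on $\partial_1U$ and $\partial_2U$ by \eqref{e:T-kernel} and \eqref{e:Lambda}. Proposition~\ref{p:linear} thus bounds the terms containing $\cD$ in $W^{1,p}$, hence in $[\,\cdot\,]_p$. For the last term we use $[N_{k-1}]_p\leq[N_{k-1}]_2$. Finally, Proposition~\ref{p:step}(3) gives $[N_i]_2\lesssim[\mu_i]_4^2$ whenever $\mu_i\leq\frac12$. Consequently, if $\mu_i\leq\frac12$ for all $i<k$, then
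\begin{equation}\label{e:key}
[m_k]_p\lesssim\frac{E_0}{(1+k)^{\frac12-\frac1p}}+\sum_{i=0}^{k-1}\frac{[\mu_i]_4^2}{(k-i)^{1-\frac1p}}\,,\qquad2<p\leq\infty\,,
\end{equation}
the case $k=0$ being \eqref{e:initial}. Splitting the sum at $i=k/2$, one checks that
\begin{equation}\label{e:sum}
\sum_{i=0}^{k-1}\frac{1}{(k-i)^{1-\frac1p}\,(1+i)^{\frac12}}\lesssim\omega_p(k):=
\begin{cases}
(1+k)^{-\frac12+\frac1p}\,,&2<p<\infty\,,\\
(1+k)^{-\frac12}\ln(2+k)\,,&p=\infty\,.
\end{cases}
\end{equation}

We claim that, for a suitable constant $C_0$ and $\eps_0$ small,
\begin{equation}\label{e:induction}
[\mu_k]_4\leq C_0\,E_0\,(1+k)^{-\frac14}\qquad\text{for all }k\in\N\,.
\end{equation}
Suppose that this holds up to rank $k$ and that $C_0\eps_0\leq\frac12$. Then $\mu_i\leq\frac12$ for $i\leq k$. Proposition~\ref{p:step}(3), \eqref{e:key} and \eqref{e:sum} with $p=4$ give
\[
[\mu_{k+1}]_4\leq C_1\,(E_0+C_0^2E_0^2)\,(2+k)^{-\frac14}\,,
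\]
where $C_1$ depends neither on $k$ nor on $C_0$. Choose $C_0\geq2C_1$ so large that \eqref{e:initial} implies \eqref{e:induction} for $k=0$. Then choose $\eps_0$ with $C_0\eps_0\leq\frac12$ and $C_0^2\eps_0\leq1$. The claim follows by induction.

Proposition~\ref{p:step} now applies for every $k$. Inserting \eqref{e:induction} in \eqref{e:key}, we conclude that
\begin{equation}\label{e:m-decay}
[m_k]_p\lesssim E_0\,\omega_p(k)\,,\qquad k\in\N\,,\quad2<p\leq\infty\,.
\end{equation}

\smallskip
\noindent\emph{All times.} Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $k\leq t\leq k+1$ we set
\[
\phi(t):=\phi_k+\chi(t-k)\,(\phi_{k+1}-\phi_k)\,,\qquad\Phi(t):=\Id-\phi(t)\,,\qquad V(t):=W(t)\circ\Phi(t)-U\,.
\]
In particular $\phi(0)=\phi_0$ and $|\nabla\phi|\leq\frac12$. Parts (1) and (2) of Proposition~\ref{p:step}, with $a=\phi(t,x)$, give
\[
|Y(t)|\lesssim m_k\,,\qquad k\leq t\leq k+1\,.
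\]
With \eqref{e:m-decay}, this proves \eqref{e:main-infty}, as well as \eqref{e:main-p} for each fixed $p$. Uniformity over $[p_0,q_0]$ follows from H\"older's inequality, since the decay exponent is affine in $1/p$.

Decreasing $\eps_0$ one last time, we get $|V|\leq1$, thus $|W|\leq\|U\|_{L^\infty}+1$. Hence $W$ solves the untruncated equation. It is the only solution, by Lemma~\ref{l:parabolic}, because the difference of two solutions solves \eqref{e:linear} with $F=0$ and coefficients that are bounded on bounded time intervals.

We turn to derivatives, first for $t\geq1$. Let $k+1\leq t\leq k+2$. Since $m_{k+1}\lesssim m_k$, Proposition~\ref{p:step}(1) shows that $\phi(t)-\phi_k$ is pointwise $\lesssim m_k$, and so are $\nabla\phi(t)$, $\partial_t\phi(t)$ and all their spatial derivatives. By Proposition~\ref{p:step}(2), the same is true of $(\partial^\alpha W(t))\circ\Phi(t)-\partial^\alpha U$ for every multi-index $\alpha$. By the chain rule and \eqref{e:W-bounded}, this function differs from $\partial^\alpha V(t)$ by a sum of terms, each of which is a derivative of $\phi(t)$ times bounded factors. Therefore, for every $\ell$,
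\begin{equation}\label{e:smooth}
|\nabla^\ell Y(t)|\lesssim m_k\,,\qquad k+1\leq t\leq k+2\,.
\end{equation}
With \eqref{e:m-decay}, this proves \eqref{e:main-W} for $t\geq1$.

\smallskip
\noindent\emph{The initial layer.} It remains to show that $\|Y(t)\|_{W^{\ell,4}}\lesssim E_{0,\ell}$ for $0\leq t\leq1$. For such $t$, Lemma~\ref{l:phase}(2), Proposition~\ref{p:step}(1) and \eqref{e:initial} already give
\[
\|\nabla\phi(t)\|_{W^{\ell,4}}+\|\partial_t\phi(t)\|_{W^{\ell,4}}\lesssim\|\nabla\phi_0\|_{W^{\ell,4}}+\|m_0\|_{L^4}\lesssim E_{0,\ell}\,.
\]
To bound $V$ we compare $W$ with the solution $\widetilde W(t):=W(t+1)$, all of whose derivatives are bounded by \eqref{e:W-bounded}. We write
\begin{equation}\label{e:split}
V(t)=w(t)\circ\Phi(t)+Z(t)\,,\qquad w:=W-\widetilde W\,,\qquad Z(t):=\widetilde W(t)\circ\Phi(t)-U\,.
\end{equation}
Proposition~\ref{p:step}(2) with $k=0$ gives $|(\partial^\alpha\widetilde W(t))\circ\Phi(t)-\partial^\alpha U|\lesssim m_0$. Hence $\|Z(t)\|_{W^{\ell,4}}\lesssim E_{0,\ell}$, by Lemma~\ref{l:tame}(1). Since $\|w(t)\|_{W^{1,\infty}}\lesssim1$ by \eqref{e:W-bounded}, Lemma~\ref{l:tame}(2) and \eqref{e:split} at $t=0$ yield $\|w(0)\|_{W^{\ell,4}}\lesssim E_{0,\ell}$.

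Now $w$ solves the semilinear heat equation $w_t=Aw+\sum_j\partial_j\big(g_j(\widetilde W+w)-g_j(\widetilde W)\big)$. This equation is locally well-posed in the algebra $W^{\ell,4}\subset L^\infty$, and the local solution is $w$ by uniqueness. As long as it exists, Duhamel's formula and Lemma~\ref{l:tame}(3) give
\[
\|w(t)\|_{W^{\ell,4}}\lesssim\|w(0)\|_{W^{\ell,4}}+\int_0^t(t-\tau)^{-\frac12}\,\|w(\tau)\|_{W^{\ell,4}}\,\dD\tau\,.
\]
By Gr\"onwall's lemma there is no blow-up on $[0,1]$, and $\|w(t)\|_{W^{\ell,4}}\lesssim E_{0,\ell}$ there. A second use of Lemma~\ref{l:tame}(2) and \eqref{e:split} gives $\|V(t)\|_{W^{\ell,4}}\lesssim E_{0,\ell}$. This completes the proof of Theorem~\ref{th:main}.\qed

\begin{remark}
Estimate \eqref{e:smooth} gives slightly more than was claimed. For $t\geq1$, all spatial derivatives of $Y$ obey \eqref{e:main-p} and \eqref{e:main-infty}, with no assumption on $E_{0,\ell}$ for $\ell>2$.
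\end{remark}

\appendix

\section{Parabolic and spectral background}\label{s:background}

\subsection{Short-time bounds}

We use Gr\"onwall's lemma in the following form \cite[Section~7.1]{Henry}. Let $\gamma\in\{0,\frac12\}$, and let $\zeta\geq0$ be integrable on $(0,2]$ and satisfy $\zeta(t)\leq a\,t^{-\gamma}+b\int_0^t(t-\tau)^{-1/2}\zeta(\tau)\,\dD\tau$. Then $\zeta(t)\leq C_b\,a\,t^{-\gamma}$. This holds because the iterates of the integral operator are summable, which also makes the Picard iterations below converge.

Consider, on $[0,2]\times\R^2$,
\begin{equation}\label{e:linear}
h_t=Ah+\sum_{j=0}^2\partial_j(M_jh+F_j)\,,
\end{equation}
where the matrices $M_j$ are continuous and bounded, and $F=(F_0,F_1,F_2)$ is continuous.

\begin{lemma}\label{l:parabolic}
Let $s\geq0$, $h(0)\in X_s$, and let $F$ be bounded in $X_s$. Then \eqref{e:linear} has a unique mild solution bounded in $X_s$ and, for every $x$,
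\[
\sup_{0\leq t\leq2}\|h(t)\|_{x,s}\lesssim\|h(0)\|_{x,s}+\sup_{0\leq t\leq2}\|F(t)\|_{x,s}\,.
\]
If $F=0$ and all spatial derivatives of the $M_j$ are bounded on $[\frac12,2]\times\R^2$, then, for every $\ell$,
\[
\sup_{1\leq t\leq2}\|\nabla^\ell h(t)\|_{x,s}\lesssim\|h(0)\|_{x,s}\,.
\]
The constants depend on the $M_j$ only through the assumed bounds.
\end{lemma}

\begin{proof}
The operator $\eD^{tA}$ is a convolution with a Gaussian, and $\|u(\cdot-y)\|_{x,s}\leq(1+|y|)^s\|u\|_{x,s}$. Therefore
\[
\|\eD^{tA}u\|_{x,s}+t^{\frac12}\,\|\nabla\eD^{tA}u\|_{x,s}\lesssim\|u\|_{x,s}\,,\qquad0<t\leq2\,.
\]
The first part follows by Picard iteration and Gr\"onwall's lemma applied to
\[
h(t)=\eD^{tA}h(0)+\sum_j\int_0^t\partial_j\eD^{(t-\tau)A}(M_jh+F_j)(\tau)\,\dD\tau\,.
\]
For the second part, let $\zeta_i(t):=\sum_{|\alpha|\leq i}\|\partial^\alpha h(t)\|_{x,s}$, and assume that the $M_j$ are bounded in $W^{i+1,\infty}$ on $[t_0,2]$. We restart Duhamel's formula at $t_0$, differentiate it up to $i+1$ times, and leave one derivative on the Gaussian. This gives
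\[
\zeta_{i+1}(t)\lesssim(t-t_0)^{-\frac12}\,\zeta_i(t_0)+\int_{t_0}^t(t-\tau)^{-\frac12}\,\zeta_{i+1}(\tau)\,\dD\tau\,.
\]
The same bound shows that the Picard iteration converges in the corresponding norm, so that $\zeta_{i+1}$ is finite and
\begin{equation}\label{e:gain}
\zeta_{i+1}(t)\lesssim(t-t_0)^{-\frac12}\,\zeta_i(t_0)\,,\qquad t_0<t\leq2\,.
\end{equation}
We conclude by applying \eqref{e:gain} $\ell$ times, with starting times increasing in $[\frac12,1)$.
\end{proof}

\begin{lemma}\label{l:cauchy}
Let the $g_j$ be smooth and compactly supported. Each $W_0\in W^{1,\infty}$ generates a unique global solution of \eqref{e:rd}. If $\|W_0\|_{W^{1,\infty}}\leq R$ then, for every $\ell$,
\[
\sup_{0\leq t\leq2}\|W(t)\|_{W^{1,\infty}}+\sup_{\frac12\leq t\leq2}\|W(t)\|_{W^{\ell,\infty}}\leq C_{\ell,R}\,.
\]
\end{lemma}

\begin{proof}
The $g_j$ are bounded and globally Lipschitz, so Picard iteration gives existence, uniqueness and the $L^\infty$ bound. The difference quotients $(W(t,\cdot+e)-W(t))/|e|$ solve \eqref{e:linear} with $F=0$ and with coefficients as regular as $W$. Lemma~\ref{l:parabolic} with $s=0$ thus gives the Lipschitz bound. Applied to the same quotients, \eqref{e:gain} turns a $W^{i+1,\infty}$ bound on $[t_0,2]$ into a $W^{i+2,\infty}$ bound on $[t_1,2]$, for any $t_1>t_0$. The lemma follows by induction.
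\end{proof}

\subsection{Bloch waves}

For $v$ continuous with compact support, let
\[
\check v(\xi)(x):=(2\pi)^{-2}\sum_{\nu\in\Z^2}\eD^{-\iD\xi\cdot(x+\nu)}\,v(x+\nu)\,.
\]
This function is periodic in $x$, and orthogonality of the exponentials $\eD^{-\iD\xi\cdot\nu}$ gives
\begin{equation}\label{e:bloch}
v=\int_\cB\eD^{\iD\xi\cdot x}\,\check v(\xi)\,\dD\xi\,,\qquad\qquad\int_\cB\|\check v(\xi)\|_{L^2_{\rm per}}^2\,\dD\xi=(2\pi)^{-2}\,\|v\|_{L^2}^2\,.
\end{equation}
Conversely, let $u(x)=\int_\cB\eD^{\iD\xi\cdot x}H(\xi,x)\,\dD\xi$ with $H$ periodic in $x$. For fixed $x$, the values $u(x+\nu)$, $\nu\in\Z^2$, are the Fourier coefficients of $\xi\mapsto\eD^{\iD\xi\cdot x}H(\xi,x)$. We apply the Hausdorff--Young inequality for Fourier series and integrate over $x\in Q$, to get
\begin{equation}\label{e:HY}
\|u\|_{L^p(\R^2)}\lesssim\big\|\,\xi\mapsto\|H(\xi,\cdot)\|_{L^\infty}\big\|_{L^{p'}(\cB)}\,,\qquad2\leq p\leq\infty\,.
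\end{equation}

\begin{lemma}\label{l:spectral}
Under \cond1-\cond2 there are $\eta>0$ and a projector $\Pi$ onto $\ker L_0=\operatorname{span}(\partial_1U,\partial_2U)$ such that, for $t\geq1$ and $\xi\in\cB$,
\[
\|\eD^{tL_\xi}q\|_{L^\infty}\lesssim\eD^{-\theta t|\xi|^2}\,\|q\|_{L^2_{\rm per}}\,,\qquad\qquad\|\eD^{tL_0}q-\Pi q\|_{L^\infty}\lesssim\eD^{-\eta t}\,\|q\|_{L^2_{\rm per}}\,.
\]
\end{lemma}

\begin{proof}
We use the basic theory of analytic semigroups \cite[Sections~1.3--1.5]{Henry}. The $L_\xi$ differ from $A$ by first-order operators with uniformly bounded coefficients. They are therefore sectorial, with compact resolvents, and $\eD^{L_\xi}$ is bounded from $L^2_{\rm per}$ to $H^2_{\rm per}\subset L^\infty$ uniformly in $\xi\in\cB$. With \cond1, this gives the first bound.

By \cond1, $L_0$ has no eigenvalue with positive real part. Its spectrum is discrete and lies in a sector, so that, by \cond2, its nonzero part lies in $\{\operatorname{Re}\lambda\leq-2\eta\}$ for some $\eta>0$. Let $\Pi$ be the spectral projector associated with $0$. By \cond2 its range is $\ker L_0$. Hence $\eD^{tL_0}-\Pi=\eD^{L_0}\,\eD^{(t-1)L_0}(\Id-\Pi)$, and the second bound follows.
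\end{proof}

\section{Estimates involving phases}\label{s:phases}

\subsection{Recovering a phase from its Laplacian}

\begin{lemma}\label{l:phase}
Let $\phi$ be sublinear, with $\Delta\phi\in L^1\cap L^2$.
\begin{enumerate}
\item Up to an additive constant, $\phi=\phi^\sharp+\phi^\flat$, where $\|\phi^\sharp\|_{H^2}\lesssim\|\Delta\phi\|_{L^2}$ and
\[
\phi^\flat(x)=\int_\cB(\eD^{\iD\xi\cdot x}-1)\,b(\xi)\,\dD\xi\,,\qquad|b(\xi)|\lesssim|\xi|^{-2}\,\|\Delta\phi\|_{L^1}\,.
\]
\item For $2<p<\infty$ and $\ell\geq1$, one has $\|\nabla\phi\|_{W^{\ell,p}}\lesssim\|\Delta\phi\|_{L^1\cap W^{\ell-1,p}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the Fourier transform by $u=\int\eD^{\iD\xi\cdot x}\,\widehat u(\xi)\,\dD\xi$, and let $b:=-|\xi|^{-2}\widehat{\Delta\phi}$. Sublinearity means that $\widehat{\partial_j\phi}=\iD\xi_jb$ for $j=1,2$. Define $\phi^\sharp$ by $\widehat{\phi^\sharp}=\mathbf 1_{\R^2\setminus\cB}\,b$. The bounds in (1) are then clear, and $\phi^\sharp+\phi^\flat$ has the same gradient as $\phi$.

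The kernel $x/|x|^2$ belongs to $L^1+L^p$ when $p>2$, so $\|\nabla\phi\|_{L^p}\lesssim\|\Delta\phi\|_{L^1\cap L^p}$ by Young's inequality. Higher derivatives are bounded because the Riesz transforms act boundedly on $L^p$, $1<p<\infty$ \cite[Chapter~III]{Stein}.
\end{proof}

\subsection{Compositions}

The Gagliardo--Nirenberg inequality \cite{Nirenberg} states that
\[
\|\nabla^iv\|_{L^{4\sigma/i}}\lesssim\|v\|_{L^\infty}^{1-i/\sigma}\,\|\nabla^\sigma v\|_{L^4}^{i/\sigma}\,,\qquad0\leq i\leq\sigma\,,\quad\sigma\geq1\,.
\]
Together with H\"older's inequality it gives Moser's product bound: if $\|v_1\|_{L^\infty},\dots,\|v_r\|_{L^\infty}\leq R$, then
\begin{equation}\label{e:moser}
\big\|\,|\nabla^{i_1}v_1|\cdots|\nabla^{i_r}v_r|\,\big\|_{L^4}\lesssim\|\nabla^\sigma v_1\|_{L^4}+\dots+\|\nabla^\sigma v_r\|_{L^4}\,,\qquad\sigma=i_1+\dots+i_r\,,\quad r\geq1\,.
\end{equation}
The case $\sigma=0$ is trivial. By the same proof, \eqref{e:moser} remains true if one factor is composed with a diffeomorphism whose Jacobian is bounded from below.

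\begin{lemma}\label{l:tame}
Let $\ell\geq2$, $R>0$, and $\Phi=\Id-\phi$ with $\nabla\phi\in W^{\ell,4}$ and $|\nabla\phi|\leq\frac12$. The following bounds hold with constants independent of $\phi$.
\begin{enumerate}
\item If $\|w\|_{W^{\ell,\infty}}\leq R$ and $|\alpha|\leq\ell$, then $\|\partial^\alpha(w\circ\Phi)-(\partial^\alpha w)\circ\Phi\|_{L^4}\lesssim\|\nabla\phi\|_{W^{\ell,4}}$.
\item If $\|\nabla w\|_{L^\infty}\leq R$, then
\[
\|w\circ\Phi\|_{W^{\ell,4}}\lesssim\|w\|_{W^{\ell,4}}+\|\nabla\phi\|_{W^{\ell,4}}\,,\qquad\|w\|_{W^{\ell,4}}\lesssim\|w\circ\Phi\|_{W^{\ell,4}}+\|\nabla\phi\|_{W^{\ell,4}}\,.
\]
\item If $g\in C_c^\infty$ and $\|\widetilde w\|_{W^{\ell,\infty}}+\|w\|_{L^\infty}\leq R$, then $\|g(\widetilde w+w)-g(\widetilde w)\|_{W^{\ell,4}}\lesssim\|w\|_{W^{\ell,4}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi$ is a $C^\ell$ diffeomorphism with Jacobian in $[\frac14,\frac94]$. Composition with $\Phi$ thus preserves Lebesgue norms up to a fixed factor. By induction on $|\alpha|$, the chain rule bounds $|\partial^\alpha(w\circ\Phi)-(\partial^\alpha w)\circ\Phi|$ by a finite sum of multiples of
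\[
\big(|\nabla^{i_0}\nabla w|\circ\Phi\big)\ |\nabla^{i_1}\nabla\phi|\cdots|\nabla^{i_r}\nabla\phi|\,,\qquad r\geq1\,,\quad i_0+\dots+i_r=|\alpha|-1\,.
\]
For (1), we bound the first factor by $R$ and apply \eqref{e:moser} to the others. For the first half of (2), we apply \eqref{e:moser} to the whole product.

For the second half, let $v=w\circ\Phi$ and iterate $(\nabla w)\circ\Phi=(\mathrm I-\nabla\phi)^{-1}\nabla v$. This bounds $|(\partial^\alpha w)\circ\Phi|$, for $|\alpha|\geq1$, by a finite sum of multiples of
\[
|\nabla^{i_0}\nabla v|\ |\nabla^{i_1}\nabla\phi|\cdots|\nabla^{i_r}\nabla\phi|\,,\qquad r\geq0\,,\quad i_0+\dots+i_r=|\alpha|-1\,.
\]
Since $|\nabla v|\leq\frac32R$, \eqref{e:moser} applies again.

Finally, $H(x,w):=g(\widetilde w(x)+w)-g(\widetilde w(x))$ has bounded derivatives up to order $\ell$, and $|\partial_x^\alpha H(x,w)|\lesssim|w|$ for $|\alpha|\leq\ell$. The other terms in $\partial^\alpha\big[H(x,w(x))\big]$ are bounded functions times products of derivatives of $w$ of total order at most $\ell$. So (3) also follows from \eqref{e:moser}.
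\end{proof}

\begin{thebibliography}{JNRZ14}

\bibitem[DSSS09]{DSSS}
A.~Doelman, B.~Sandstede, A.~Scheel, and G.~Schneider.
The dynamics of modulated wave trains.
\emph{Mem. Amer. Math. Soc.}, 199(934), 2009.

\bibitem[Hen81]{Henry}
D.~Henry.
\emph{Geometric theory of semilinear parabolic equations}.
Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem[JNRZ13]{JNRZ-RD}
M.~A. Johnson, P.~Noble, L.~M. Rodrigues, and K.~Zumbrun.
Nonlocalized modulation of periodic reaction diffusion waves: nonlinear stability.
\emph{Arch. Ration. Mech. Anal.}, 207:693--715, 2013.

\bibitem[JNRZ14]{JNRZ}
M.~A. Johnson, P.~Noble, L.~M. Rodrigues, and K.~Zumbrun.
Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations.
\emph{Invent. Math.}, 197:115--213, 2014.

\bibitem[JZ11]{JZ}
M.~A. Johnson and K.~Zumbrun.
Nonlinear stability of spatially-periodic traveling-wave solutions of systems of reaction-diffusion equations.
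\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:471--483, 2011.

\bibitem[MR24]{MR}
B.~Melinand and L.~M. Rodrigues.
Phase sinks and sources around two-dimensional periodic-wave solutions of reaction-diffusion-advection systems.
arXiv:2408.14869, 2024.

\bibitem[Nir59]{Nirenberg}
L.~Nirenberg.
On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem[dR22]{dR}
B.~de~Rijk.
Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations.
arXiv:2205.04272, 2022.

\bibitem[RW25]{RW}
L.~M. Rodrigues and A.~Wheeler.
Nonlinear stability of two-dimensional periodic waves in parabolic systems with conservation laws.
arXiv:2508.04023, 2025.

\bibitem[SSSU12]{SSSU}
B.~Sandstede, A.~Scheel, G.~Schneider, and H.~Uecker.
Diffusive mixing of periodic wave trains in reaction-diffusion systems.
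\emph{J. Differential Equations}, 252:3541--3574, 2012.

\bibitem[SW13]{SW}
A.~Scheel and Q.~Wu.
Diffusive stability of Turing patterns via normal forms.
arXiv:1303.2418, 2013.

\bibitem[Sch96]{Schneider}
G.~Schneider.
Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation.
\emph{Comm. Math. Phys.}, 178:679--702, 1996.

\bibitem[Ste70]{Stein}
E.~M. Stein.
\emph{Singular integrals and differentiability properties of functions}.
Princeton University Press, 1970.

\bibitem[vW24]{vW}
J.~van Winden.
Noncommutative orbital stability of stochastic patterns in Banach spaces.
arXiv:2406.16642, 2024.

\bibitem[Zum22]{Zumbrun}
K.~Zumbrun.
Forward-modulated damping estimates and nonlocalized stability of periodic Lugiato--Lefever wave.
arXiv:2203.01770, 2022.

\end{thebibliography}

\end{document}
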